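\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\operatorname{\mathbf E}}
\newcommand{\pos}[1]{\left[#1\right]^{+}}
\newcommand{\VA}{\texttt{V-add}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\title{Prophet inequality for matching:\\ static vertex prices from a contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gravin and Wang proved that when the edges of a bipartite graph arrive online with independent random values, suitable static vertex prices collect one third of the prophet's payoff. We give a short proof of this theorem. The price of a vertex is the total expected amount by which its edges exceed their thresholds. Adding the same term to both sides of this equation turns it into a fixed-point equation for a contraction in the maximum norm, so the prices exist, are unique, and can be computed by iteration. The prices make no reference to the optimal matching, and the proof needs no second sample, ex-ante relaxation, convex program or topological fixed-point theorem. It holds for non-bipartite graphs as well.
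\end{abstract}

\section{Introduction}

A gambler sees independent non-negative rewards $X_1,\dots,X_n$ one at a time and may keep only one of them. The prophet inequality of Krengel and Sucheston~\cite{KS77} says that the gambler can secure half of $\Ex[\max_i X_i]$. Samuel-Cahn~\cite{SC84} showed that a fixed threshold suffices. One threshold that works is the solution of
\begin{equation}\label{eq:single}
\tau=\sum_{i=1}^n \Ex\pos{X_i-\tau},\qquad\text{where }\pos{x}=\max\{x,0\}.
\end{equation}
With this threshold the gambler gets at least $\tau$ in expectation, while the prophet gets at most $2\tau$.

\paragraph{Matching.} In the matching version the rewards sit on the edges of a graph, and the gambler may keep any set of vertex-disjoint edges. Gravin and Wang~\cite{GW19} studied \emph{vertex-additive} policies. These fix a price for each vertex in advance and take an available edge when its value is at least the sum of the prices at its ends. Their main theorem \cite[Theorem~3.1]{GW19} states that in every bipartite multigraph some choice of prices earns one third of the prophet's payoff, whatever the arrival order.

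\paragraph{Simplicity of the proof.} The proofs of this theorem that we know, those of~\cite{GW19} and of Correa, Cristi, Fielbaum, Pollner and Weinberg~\cite{CCFPW}, start from the distribution of the optimal matching. They compare the policy with the optimum of a second, independent sample, and arrive at a nonlinear system for the prices. The hard step is to show that this system has a solution. Gravin and Wang do so by analyzing the errors of a descent method, and Correa et al.\ by Brouwer's theorem.

\paragraph{Our results.} We prove the theorem by writing~\eqref{eq:single} at every vertex $u$:
\[
p_u=\sum_{e=uw}\Ex\pos{v_e-p_u-p_w}.
\]
Only the distributions of the edge values $v_e$ appear here, and the guarantee follows by direct counting, as it does for a single reward. To solve the system, add $\deg(u)\,p_u$ to both sides:
\[
(\deg(u)+1)\,p_u=\sum_{e=uw}\Ex\max\{p_u,\;v_e-p_w\}.
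\]
The right side has $\deg(u)$ terms, each $1$-Lipschitz in the prices, and the coefficient on the left is $\deg(u)+1$. So the prices are the fixed point of a contraction.

Section~\ref{sec:alg} contains the whole proof. Section~\ref{sec:rate}, which the theorem does not need, bounds the number of iterations and recovers the convergence rate of \cite[Theorem~3.2]{GW19}. We do not revisit the separate lower bound of $2.25$ in~\cite{GW19}.

\subsection{Related Work}

Kleinberg and Weinberg~\cite{KW12} obtained the ratio $4k-2$ for intersections of $k$ matroids with adaptive thresholds, and Feldman, Gravin and Lucier~\cite{FGL15} obtained the ratio $2$ for XOS auctions with static item prices. We use the split of the payoff into revenue and surplus that is standard in this line of work. Braun and Kesselheim~\cite{BK23} simplified the analysis of static prices through LP duality; for bundles of two items their ratio is $3+2\sqrt2$.

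\paragraph{Online matching.} Ezra, Feldman, Gravin and Tang~\cite{EFGT20} reach the fraction $1/3$ for edge arrivals by a short contention resolution argument, and improve it to $0.337$. Their policies are randomized and are not given by static vertex prices, so they do not yield the theorem proved here.

Kalantarzadeh and Pashkovich~\cite{KP26} and MacRury, Nuti and Vondr\'ak~\cite{MNV26} recently obtained the ratio $k+1$ for intersections of $k$ matroids. They pass to Bernoulli instances through the ex-ante relaxation, which adds a separate quantile cutoff for each element. They then find prices by Brouwer's theorem and by minimizing a convex potential, respectively. On these Bernoulli instances they already avoid the second sample, by letting the revenue pay for the surplus of blocked elements. We use the same accounting.

The nearest precedent is the paper of Correa et al.~\cite{CCFPW}, which proves the ratio $d+1$ for buyers who want at most $d$ items and also shows how to compute the prices. The principle that a price should equal the sum of the surpluses around it, and the resulting count $3=2+1$, are due to~\cite{GW19} and~\cite{CCFPW}. In both papers the surplus of an edge is counted only when the edge is in the optimum. What we add, to our knowledge, is that this restriction can be dropped for matchings, and that existence then takes a one-line Lipschitz estimate. The estimate uses that an edge has two ends, so it does not replace their argument for larger bundles. Contractions built from maxima are familiar from value iteration~\cite{Sha53}. Arnosti, Niazadeh, Nuti and Simon~\cite{ANNS26} use Banach's theorem in a different model, dynamic matching with abandonment.

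\section{Preliminaries}

Let $G=(V,E)$ be a finite multigraph without loops. We write $e=uw$ when the edge $e$ has ends $u$ and $w$. Parallel edges are counted separately in sums and in the degree $\deg(u)$. The maximum degree is $\Delta$.

\paragraph{Bayesian online selection problem.} The edges have independent values $v_e\ge0$ with known distributions and finite means.\footnote{The case of an infinite mean is trivial. Give all vertices a common price $c$ so large that $\Pr[v_f<2c]>0$ for every edge $f$. An edge $e$ of infinite mean is then available on arrival with positive probability, independently of $v_e$, so the policy has infinite expected payoff.} They arrive in an unknown order that does not depend on the values. An online policy sees $v_e$ when $e$ arrives and must accept or reject $e$ at once. The accepted edges must form a matching, and the payoff is their total value.

\paragraph{Approximation guarantees.} The prophet's payoff $\opt$ is the expected maximum value of a matching. A policy is a $\rho$-approximation if its expected payoff is at least $\opt/\rho$ for every arrival order.

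\medskip
The only outside result we use is Banach's contraction principle.

\begin{fact}\label{fact:banach}
Let $T:\R_+^V\to\R_+^V$ satisfy $\|T(p)-T(q)\|\le\theta\|p-q\|$ for all $p,q$, for some norm and some $\theta<1$. Then $T$ has a unique fixed point $p$, and $\|T^k(0)-p\|\le\theta^k\|p\|$ for all $k$.
\end{fact}

\section{Online Algorithm}\label{sec:alg}

For prices $p\in\R_+^V$ and an edge $e=uw$, put
\[
p(e)=p_u+p_w,\qquad s_e(p)=\Ex\pos{v_e-p(e)}.
\]
The vertex-additive policy accepts $e$ if and only if both ends of $e$ are still uncovered and $v_e\ge p(e)$. We write $\VA(p)$ for its expected payoff under a fixed, arbitrary order.

\subsection{Analysis of vertex-additive policies}

Let $X$ be the set of vertices covered at the end of the run. Let $I_e=1$ if both ends of $e$ are uncovered when $e$ arrives, and $I_e=0$ otherwise.

\begin{lemma}\label{lem:payoff}
For all $p\in\R_+^V$,
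\[
\VA(p)=\Ex\Big[\sum_{u\in X}p_u+\sum_{e\in E}I_e\,s_e(p)\Big].
\]
\end{lemma}

\begin{proof}
Split the value of each accepted edge into the revenue $p(e)$ and the surplus $v_e-p(e)$. The revenues add up to $\sum_{u\in X}p_u$, and the surpluses add up to $\sum_e I_e\pos{v_e-p(e)}$. Since $I_e$ is determined by earlier edges, it is independent of $v_e$. We may therefore replace $\pos{v_e-p(e)}$ by its mean.
\end{proof}

\subsection{Choice of the prices}

We take prices $p\in\R_+^V$ that satisfy
\begin{equation}\label{eq:system}
p_u=\sum_{e\ni u}s_e(p)\qquad\text{for all }u\in V.
\end{equation}
Lemma~\ref{lem:exist} below shows that they exist. They do not depend on the arrival order.

\begin{theorem}\label{th:main}
There are vertex prices $p\in\R_+^V$ such that $\VA(p)\ge\opt/3$ for every arrival order.
\end{theorem}

\begin{proof}
Let $p$ solve~\eqref{eq:system}, and write $s_e=s_e(p)$ and $S=\sum_e s_e$. Summing~\eqref{eq:system} over all vertices gives $\sum_u p_u=2S$.

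\emph{The policy gets at least $S$.} If $I_e=0$, then $e$ has an end in $X$. So in every run,
\begin{equation}\label{eq:count}
\sum_{u\in X}p_u+\sum_{e}I_e s_e=\sum_{e}\big(|e\cap X|+I_e\big)s_e\ge S.
\end{equation}
By Lemma~\ref{lem:payoff}, $\VA(p)\ge S$.

\emph{The prophet gets at most $3S$.} We have $v_e\le p(e)+\pos{v_e-p(e)}$, and a matching uses each vertex at most once. So every matching has value at most $\sum_u p_u+\sum_e\pos{v_e-p(e)}$. The expectation of this bound is $2S+S$.
\end{proof}

\subsection{Solution of the system~\eqref{eq:system}}

Define $T:\R_+^V\to\R_+^V$ by
\[
T(p)_u=\frac1{\deg(u)+1}\sum_{e=uw}\Ex\max\{p_u,\;v_e-p_w\},
\]
where the sum runs over the edges at $u$.

\begin{lemma}\label{lem:exist}
The map $T$ contracts the maximum norm by the factor $\Delta/(\Delta+1)$, and its fixed point is the unique solution of~\eqref{eq:system}.
\end{lemma}

\begin{proof}
If each price changes by at most $\delta$, then so does each of the $\deg(u)$ maxima. Hence $T(p)_u$ changes by at most $\delta\deg(u)/(\deg(u)+1)$, and Fact~\ref{fact:banach} applies. Since $\Ex\max\{p_u,v_e-p_w\}=p_u+s_e(p)$, the equation $T(p)_u=p_u$ reads $\deg(u)\,p_u+\sum_{e\ni u}s_e(p)=(\deg(u)+1)\,p_u$. This is~\eqref{eq:system}.
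\end{proof}

The proof of Theorem~\ref{th:main} is now complete.

\section{Rate of Convergence}\label{sec:rate}

One application of $T$ evaluates a single one-dimensional expectation $s_e$ for each edge. Stopping the iteration early costs little.

\begin{proposition}
Let $0<\eps<1$ and $k\ge(\Delta+1)\ln\big((|V|+2|E|)/\eps\big)$. The prices $q=T^k(0)$ satisfy $\VA(q)\ge(1-\eps)\,\opt/3$ for every arrival order.
\end{proposition}

\begin{proof}
Let $p$ and $S$ be as in the proof of Theorem~\ref{th:main}, and let $\delta=\|q-p\|_\infty$. By~\eqref{eq:system}, $\|p\|_\infty\le S$, so $\delta\le\exp(-k/(\Delta+1))\,S$. We have $q_u\ge p_u-\delta$ and $s_e(q)\ge s_e(p)-2\delta$. Inequality~\eqref{eq:count} also holds when $X$ and $I_e$ come from the run with prices $q$. Lemma~\ref{lem:payoff} therefore gives $\VA(q)\ge S-(|V|+2|E|)\delta\ge(1-\eps)S$, and $S\ge\opt/3$.
\end{proof}

Gravin and Wang take statistics of the optimal matching as input, and their number of iterations does not depend on $\Delta$. A contraction argument gives this too. Break ties between optimal matchings by a fixed rule. Let $Q_{uw}$ be the probability that the prophet matches $u$ with $w$, and let $M_{uw}$ be the expected value the prophet collects from edges joining $u$ and $w$. Both arrays are symmetric, $\sum_wQ_{uw}\le1$, and $\sum_{u,w}M_{uw}=2\,\opt$. The system of~\cite{GW19} is $p=F(p)$, where
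\[
F(p)_u=\sum_{w}t_{uw}(p),\qquad t_{uw}(p)=\pos{M_{uw}-Q_{uw}(p_u+p_w)}.
\]
Their method takes half-steps on one side of the graph at a time. We take the half-step $H(p)=\frac12(p+F(p))$ at all vertices at once.

\begin{proposition}
The system $p=F(p)$ has a unique solution $p\in\R_+^V$, and $\VA(p)\ge\opt/3$ for every arrival order. For $q=H^k(0)$, both $\|q-p\|_1$ and $\|q-F(q)\|_1$ are at most $2^{1-k}\,\opt$.
\end{proposition}

\begin{proof}
Take $a,b\in\R_+^V$ and put $x=a-b$. The function $z\mapsto\pos{M_{uw}-Q_{uw}z}$ is non-increasing and $Q_{uw}$-Lipschitz. So $t_{uw}(a)-t_{uw}(b)=-c_{uw}(x_u+x_w)$ for some $c_{uw}=c_{wu}\in[0,Q_{uw}]$, and
\[
2\,|H(a)_u-H(b)_u|\le\Big(1-\sum_wc_{uw}\Big)|x_u|+\sum_wc_{uw}|x_w|.
\]
By symmetry of $c$, the right sides sum to $\|x\|_1$. Thus $H$ halves $\ell_1$-distances and has a unique fixed point $p$. As $\|H(0)\|_1=\opt$, we get $\|H^{j+1}(0)-H^j(0)\|_1\le2^{-j}\,\opt$ for all $j$. Both error bounds follow, since $F(q)-q=2(H(q)-q)$.

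For the guarantee, observe that $M_{uw}-Q_{uw}(p_u+p_w)$ is the expected total of $v_e-p(e)$ over the prophet's edges joining $u$ and $w$. Hence $t_{uw}(p)\le\sum_{e=uw}s_e(p)$, and we can split $t_{uw}(p)$ among these edges into parts $t_e\in[0,s_e(p)]$. Then $p_u=\sum_{e\ni u}t_e$. Lemma~\ref{lem:payoff} and~\eqref{eq:count}, with $t_e$ in place of $s_e$, give $\VA(p)\ge\sum_et_e$. Finally, summing $M_{uw}\le t_{uw}(p)+Q_{uw}(p_u+p_w)$ over unordered pairs gives $\opt\le\sum_et_e+\sum_up_u=3\sum_et_e$.
\end{proof}

\end{document}
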